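\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restated}{Theorem \ref{thm_foc}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\FOC}{\mathsf{FOC}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\eqe}{\sim_{\mathrm{e}}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\cover}{\mathsf{cover}}
\newcommand{\least}{\mathsf{least}}
\newcommand{\llex}{<_{\mathrm{llex}}}

\begin{document}

\title[Counting on omega-automatic structures by Dedekind cuts]
{Counting quantifiers on omega-automatic structures by Dedekind cuts}
\author{Claude}
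\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kaiser, Rubin and B\'ar\'any that
cardinality and modulo counting quantifiers preserve regularity over all
omega-automatic presentations, injective or not. Two words are shuffled along
the Dedekind cuts of the rationals. An automaton cannot tell one increasing
pair of these shuffles from another, so either they represent continuum many
elements or they all represent the same one. The proof needs only the theorems
of B\"uchi and Ramsey.

The construction that eliminates the quantifiers also shows that an
omega-regular equivalence of countable index has an omega-regular set of
representatives, and that countable omega-automatic structures are automatic.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

An automatic presentation \cite{Hod83,KN95,BG04} names the elements of a
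structure by words in such a way that synchronous automata recognise its
relations, equality included. The names may be finite words or, for
$\omega$-automatic presentations, infinite ones. In both cases every
first-order formula can be translated into an automaton.

The translation extends to the quantifiers `infinitely many', `uncountably
many' and `$r$ modulo $m$ many' when every element has a single name. This is
due to Khoussainov, Rubin and Stephan \cite{KRS04} for finite words and to
Kuske and Lohrey \cite{KL08} for infinite words. However, some
$\omega$-automatic structures have no presentation with unique names
\cite{HKMN08}, and then one has to count equivalence classes of words.
Kaiser, Rubin and B\'ar\'any \cite{KRB08} showed that this too can be done by
automata (see also \cite{Kai11}). They deduced Blumensath's conjecture
\cite{Blu99} that countable $\omega$-automatic structures are automatic.

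Their proof rests on the fact that if there are only countably many classes,
then a bounded number of tails suffices to represent them all. Assuming that
more tails are needed, they find two words with a common Ramsey factorisation.
A coarsening step replaces these by two new words and a new factorisation,
whose images in an $\omega$-semigroup obey several absorption laws. Two further
lemmas then analyse the shuffles of the new words along arbitrary sets of
factors. Kuske \cite{Kus10} reuses these steps in his Ramsey theorem for
$\omega$-automatic graphs, where he shuffles along an almost disjoint family.

Our contribution is to shuffle along a \emph{chain} of sets, namely the
Dedekind cuts of $\Rat$. When two such shuffles are compared, all their
disagreements go in the same direction. As a result a single pattern describes
the pairs we need, including those that involve the two original words, which
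are the ends of the chain. This observation (Lemma~\ref{lem_cuts}) replaces the
coarsening step and both shuffling lemmas, and no $\omega$-semigroups are
needed. We then code the classes by finite words. One construction thus
handles all the quantifiers and Blumensath's conjecture, without appeal to the
injective case.

The statement of Proposition~\ref{prop_tails}, its Ramsey step and the idea of
shuffling are taken from \cite{KRB08}. The first computation of the coarsening
step there, which compares two pairs involving one alternating shuffle, is a
precursor of Lemma~\ref{lem_cuts}. Cuts are the classical example of an
uncountable chain of subsets of a countable set, but we know of no earlier use
of them in this proof. The counting automaton of Lemma~\ref{lem_count} is the
usual one, cf.\ \cite{KRS04,KL08}. The finite codes are in the spirit of
Blumensath's treatment of countable injective presentations \cite{Blu99} and of
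automatic structures with advice \cite{AGR17}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

Alphabets are finite and non-empty, and finite sets count as countable.
Positions are numbered from $0$, and $x[k,l)$ is the factor of $x$ occupying
positions $k,\dots,l-1$. We write $x \eqe y$ if the $\omega$-words $x$ and $y$
differ in only finitely many positions. Each $\eqe$-class is countable. The
convolution $\otimes(x_1,\dots,x_k)$ is the word obtained by reading
$x_1,\dots,x_k$ in parallel, and a relation is \emph{$\omega$-regular} if a
B\"uchi automaton accepts exactly the convolutions of its tuples. A finite word
$u$ is treated as the $\omega$-word $u\Box^\omega$, where $\Box$ is a new
letter. The length-lexicographic order $\llex$ on finite words is an
$\omega$-regular well-order.

We use two classical results.

\smallskip\noindent
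\textbf{B\"uchi's theorem} \cite{Buc62,Tho97}. A relation is $\omega$-regular
if and only if it is definable in monadic second-order logic ($\MSO$) over
$(\Nat,<)$, and the translations are effective. In particular,
$\omega$-regular relations are effectively closed under Boolean operations and
quantification over words. Emptiness is decidable, and in a non-empty
$\omega$-regular set one can compute an ultimately periodic word.

\smallskip\noindent
\textbf{Ramsey's theorem} \cite{Ram30}. If the two-element subsets of an
infinite set are coloured with finitely many colours, then some infinite subset
has all its two-element subsets of one colour.

\subsection{Automatic structures}

\begin{definition}
An \emph{$\omega$-automatic presentation} of a relational structure
$\frakA=(A,(R_i)_i)$ consists of a surjection $f:D\to A$, where
$D\subseteq\Sigma^\omega$, and of B\"uchi automata for $D$, for
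$\{(x,y)\in D^2 \mid f(x)=f(y)\}$ and for each $f^{-1}(R_i)$. It is
\emph{injective} if $f$ is, and \emph{automatic} if $D$ consists of finite
words.
\end{definition}

The logic $\FOC$ adds to first-order logic the quantifiers $\exists^\infty$
(infinitely many), $\exists^{\leq\aleph_0}$ (countably many),
$\exists^{>\aleph_0}$ (uncountably many) and $\exists^{(r \bmod m)}$ (finitely
many, their number being congruent to $r$ modulo $m$). Here is the theorem to
be proved.

\begin{theorem}[Kaiser, Rubin, B\'ar\'any \cite{KRB08}] \label{thm_foc}
\leavevmode
\begin{enumerate}[(i)]
\item From any $\omega$-automatic presentation $f$ of $\frakA$ and any
  $\FOC$-formula $\varphi$, defining a relation $\varphi^\frakA$, one can
  compute an automaton for $f^{-1}(\varphi^\frakA)$.
\item Every $\omega$-automatic structure has a decidable $\FOC$-theory.
\item The $\omega$-automatic structures are closed under
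  $\FOC$-interpretations, and so are the automatic ones.
\end{enumerate}
\end{theorem}

Parameters in (i) are treated as further free variables, so the automaton reads
their names on extra tracks. An ultimately periodic name can be built into the
automaton, as it forms an $\omega$-regular singleton. No other parameter $a$
can be built in, even for the formula $x=a$: if $f^{-1}(a)$ is
$\omega$-regular, then it contains an ultimately periodic word.

\subsection{Profiles}

Following B\"uchi, we describe a non-empty finite word $u$ by its effect on an
automaton $\calB$. The \emph{profile} of $u$ records, for every two states
$q,q'$, whether $\calB$ has a path from $q$ to $q'$ labelled $u$, and if so,
whether some such path visits an accepting state. If $\calB$ has $n$ states,
there are at most $3^{n^2}$ profiles. They have two properties.
\begin{enumerate}[(P1)]
\item The profile of $uv$ is determined by those of $u$ and $v$. We call it
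  their product.
\item If $u_k$ and $v_k$ have the same profile for all $k$, then $\calB$
  accepts $u_0u_1u_2\cdots$ if and only if it accepts $v_0v_1v_2\cdots$.
\end{enumerate}
For (P1), split a path after $u$. For (P2), take an accepting run and replace
its segment on each $u_k$ by a path on $v_k$ with the same ends, visiting an
accepting state if the segment did.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cardinality and modulo counting quantifiers} \label{sec_tails}

Let $\calB$ be a B\"uchi automaton with $n$ states recognising a ternary
relation, written $x \approx_z y$, between words $x,y\in\Sigma^\omega$ and a
parameter $z\in\Gamma^\omega$. Assume that each $\approx_z$ is symmetric and
transitive. It is then an equivalence on the set
$D_z=\{x \mid x\approx_z x\}$. Put $C=3^{n^2}$.

\begin{proposition} \label{prop_tails}
For every $z\in\Gamma^\omega$ the following are equivalent:
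\begin{enumerate}[(1)]
\item $\approx_z$ has countably many classes;
\item $\approx_z$ has fewer than $2^{\aleph_0}$ classes;
\item there are $t_1,\dots,t_C\in\Sigma^\omega$ such that every
  $\approx_z$-class meets the $\eqe$-class of some $t_i$.
\end{enumerate}
\end{proposition}

Since $\eqe$-classes are countable, (3) implies (1), and (1) clearly implies
(2). In the rest of this section we assume that (3) fails and produce
$2^{\aleph_0}$ classes. We write $\approx$ for $\approx_z$ and
$\langle x,y\rangle$ for $\otimes(x,y,z)$.

As (3) fails, for any list of at most $C$ words there is an $\approx$-class
that meets none of their $\eqe$-classes. So we can choose
$x_0,\dots,x_C\in D_z$, one after another, such that
\begin{equation} \label{eq_choice}
  \text{for $i<j$, no word $y \eqe x_i$ satisfies $y \approx x_j$.}
  \tag{$*$}
\end{equation}

\subsection{Ramsey step}

Colour each pair of positions $0<k<l$ by the matrix whose $(i,j)$ entry, for
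$0\le i,j\le C$, is the profile of $\langle x_i,x_j\rangle[k,l)$. Let
$h_0<h_1<\cdots$ be an infinite monochromatic set, and call the interval
$[h_k,h_{k+1})$ \emph{block $k$}. Two of the $C+1$ diagonal entries of the
common colour coincide. Hence there are indices $i<j$ and profiles $e,d$ such
that on every block
\[
  \langle x_i,x_i\rangle \text{ and } \langle x_j,x_j\rangle
  \text{ have profile } e,
  \qquad
  \langle x_i,x_j\rangle \text{ has profile } d.
\]
The same is true on $[h_0,h_2)$, which is the union of two blocks, so $ee=e$
and $dd=d$. Let $p$ be the profile of $\langle x_j,x_j\rangle[0,h_0)$.

\subsection{Shuffling step}

Let $q_1,q_2,\dots$ enumerate $\Rat$ without repetition. For
$r\in\Real\cup\{-\infty,+\infty\}$ define the word $y_r$ as follows. It copies
$x_j$ up to the end of block $0$, and
\[
  \text{on block $k\geq 1$ it copies }
  \begin{cases}
    x_j & \text{if } q_k<r,\\
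    x_i & \text{if } q_k\geq r.
  \end{cases}
\]
Thus $y_{+\infty}=x_j$ and $y_{-\infty}\eqe x_i$.

Cut at $h_0,h_1,\dots$, the word $\langle y_r,y_r\rangle$ has the profiles
$p,e,e,e,\dots$, as does $\langle x_j,x_j\rangle$. By (P2), every $y_r$
therefore lies in $D_z$.

\begin{lemma} \label{lem_cuts}
If $r<s$ and at least one of $r,s$ is real, then $\langle y_r,y_s\rangle$ has a
factorisation with the profiles $p,e,d,e,d,e,d,\dots$
\end{lemma}

\begin{proof}
Call block $k$ \emph{inner} if $k\geq1$ and $r\le q_k<s$, and \emph{outer}
otherwise. On an inner block $y_r$ copies $x_i$ and $y_s$ copies $x_j$, so the
profile is $d$. On an outer block both copy the same word, so the profile is
$e$. Infinitely many rationals lie inside $[r,s)$ and infinitely many lie
outside, so there are infinitely many blocks of each kind. The prefix of length
$h_0$ has profile $p$, and block $0$ is outer. Now merge adjacent blocks of the
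same kind, using $ee=e$ and $dd=d$.
\end{proof}

By (P2), $y_r\approx y_s$ holds either for all pairs $r<s$ as in the lemma or
for none. If it held for all, we would have
\[
  x_i \;\eqe\; y_{-\infty} \;\approx\; y_0 \;\approx\; y_{+\infty} \;=\; x_j,
\]
which by transitivity contradicts \eqref{eq_choice}. So it holds for none, and
the words $y_r$, $r\in\Real$, lie in $2^{\aleph_0}$ different classes.
Proposition~\ref{prop_tails} is proved. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consequences}

Proposition~\ref{prop_tails} lets us code countably many classes by finite
words. Keep the notation $\approx_z$, $D_z$ and $C$, regard $1,\dots,C$ as new
letters, and let $N=\Sigma^*\{1,\dots,C\}$. Given
$\vec t=(t_1,\dots,t_C)$, the code $ui\in N$ stands for the word $t_i$ with its
beginning overwritten by $u$:
\[
  \nu_{\vec t}\,(ui) \;=\; u\cdot t_i[\,|u|,\infty).
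\]
The range of $\nu_{\vec t}$ is the union of the $\eqe$-classes of the $t_i$,
and the relation $\nu_{\vec t}\,(a)=x$ is $\MSO$-definable in $a$, $\vec t$ and
$x$. With $a$ and $b$ ranging over $N$, define
\begin{align*}
  \cover(\vec t,z) \;&:\Longleftrightarrow\;
     \forall x\in D_z\ \exists a\ \ \nu_{\vec t}\,(a)\approx_z x,\\
  \least(a,\vec t,z) \;&:\Longleftrightarrow\;
     \nu_{\vec t}\,(a)\in D_z \ \land\
     \forall b\llex a\ \ \nu_{\vec t}\,(b)\not\approx_z\nu_{\vec t}\,(a).
\end{align*}
Both relations are effectively $\omega$-regular by B\"uchi's theorem. Condition
(3) of Proposition~\ref{prop_tails} reads $\exists\vec t\ \cover(\vec t,z)$.
Moreover, since $\llex$ is a well-order,
\begin{equation} \label{eq_codes}
  \parbox{0.82\textwidth}{if $\cover(\vec t,z)$ holds, then every
  $\approx_z$-class contains $\nu_{\vec t}\,(a)$ for exactly one $a$ with
  $\least(a,\vec t,z)$.}
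  \tag{$**$}
\end{equation}
So it only remains to count finite words.

\begin{lemma} \label{lem_count}
Let $R\subseteq\Delta^*\times\Lambda^\omega$ be $\omega$-regular and put
$R_w=\{a \mid (a,w)\in R\}$. The set of all $w$ such that $R_w$ is finite and
$|R_w|\equiv r \pmod m$ is effectively $\omega$-regular.
\end{lemma}

\begin{proof}
Fix a B\"uchi automaton for $R$. For $u\in(\Delta\cup\{\Box\})^k$ let $P_w(u)$
be the set of states it can reach on $\otimes(u,w[0,k))$. For each set $P$ of
states let $c_k(P)$ be the number, modulo $m$, of such $u$ with $P_w(u)=P$.
The set $P_w(u\sigma)$ is determined by $P_w(u)$, $\sigma$ and $w[k]$, so the
vector $c_{k+1}$ is determined by $c_k$ and $w[k]$. Hence $c_0,c_1,\dots$ is
the run on $w$ of a deterministic finite automaton.

Call $P$ \emph{good at $k$} if $\otimes(\Box^\omega,w[k,\infty))$ is accepted
from some state in $P$. Then $P_w(u)$ is good at $k$ exactly when
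$u\Box^\omega$ is a padded member of $R_w$. So the number of members of $R_w$
of length at most $k$ is congruent to $\sum_{P\text{ good at }k}c_k(P)$. The
required property of $w$ is that, for some $k$, no member of $R_w$ is longer
than $k$ and this sum is congruent to $r$. This is an $\MSO$ statement about
$w$.
\end{proof}

\begin{restated}
Over all $\omega$-automatic presentations, $\FOC$-formulas effectively define
$\omega$-regular relations, $\FOC$-theories are decidable, and
$\FOC$-interpretations preserve ($\omega$-)automaticity.
\end{restated}

\begin{proof}
We prove (i) by induction on $\varphi$. Atomic formulas are given by the
presentation, and B\"uchi's theorem handles connectives and first-order
quantifiers. Suppose that $\varphi$ is obtained by applying one of the new
quantifiers to the variable $x$ of $\psi(x,\vec z)$. By induction we have an
automaton for $\Psi=f^{-1}(\psi^\frakA)$. Treat $\vec z$ as a single word $z$
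by convolution (over a one-letter alphabet if $\vec z$ is empty), and put
\[
  x\approx_z y \;:\Longleftrightarrow\;
  \Psi(x,z)\land\Psi(y,z)\land f(x)=f(y).
\]
This relation is effectively $\omega$-regular, and each $\approx_z$ is
symmetric and transitive. When $z$ ranges over tuples from $D$, as it does from
now on, the $\approx_z$-classes correspond bijectively to the elements
satisfying $\psi(-,f(\vec z))$. By Proposition~\ref{prop_tails} and
\eqref{eq_codes},
\begin{align*}
  \exists^{\leq\aleph_0}x\,\psi \;&\Longleftrightarrow\;
     \exists\vec t\ \cover(\vec t,z),\\
  \exists^{(r\bmod m)}x\,\psi \;&\Longleftrightarrow\;
     \exists\vec t\ \bigl(\cover(\vec t,z)\land
        \exists^{(r\bmod m)}a\ \least(a,\vec t,z)\bigr).
\end{align*}
The right-hand sides are effectively $\omega$-regular, the second one by
Lemma~\ref{lem_count} with $w=\otimes(\vec t,z)$. Finally, $\exists^{>\aleph_0}$
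and $\exists^\infty$ are the negations of $\exists^{\leq\aleph_0}$ and
$\exists^{(0\bmod 1)}$.

For (ii), apply (i) to a sentence and test for emptiness. For (iii), apply (i)
to the formulas that define the domain, the equality and the relations of the
interpreted structure, and name tuples by their convolutions. The new names are
finite words if the old ones were.
\end{proof}

Proposition~\ref{prop_tails}, applied to the relation $\approx_z$ of this
proof, also shows that a set defined in $\FOC$ with arbitrary parameters is
countable or has cardinality $2^{\aleph_0}$. The remaining two results of
\cite{KRB08} mentioned in the abstract come from the same codes.

\begin{corollary}
\leavevmode
\begin{enumerate}[(i)]
\item For an $\omega$-regular equivalence with countably many classes one can
  compute an $\omega$-regular set of representatives.
\item From an $\omega$-automatic presentation of a countable structure one can
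  compute an injective automatic presentation. Hence a countable structure is
  $\omega$-automatic exactly when it is automatic.
\end{enumerate}
\end{corollary}

\begin{proof}
Use the construction above, without the parameter $z$, for the given
equivalence; in (ii) this is $f(x)=f(y)$. By Proposition~\ref{prop_tails} the
$\omega$-regular relation $\cover$ is non-empty, so we can compute a tuple
$\vec t$ of ultimately periodic words in it. For this fixed $\vec t$, the graph
of $\nu_{\vec t}$ and the set of finite words
$K=\{a \mid \least(a,\vec t)\}$ are effectively $\omega$-regular. By
\eqref{eq_codes}, $\nu_{\vec t}\,(K)$ is a set of representatives, which proves
(i). In (ii), $f\circ\nu_{\vec t}$ maps $K$ bijectively onto $A$. The preimage
of $R_i$ under this map is first-order definable from $K$, $\nu_{\vec t}$ and
$f^{-1}(R_i)$, so it is effectively $\omega$-regular.
\end{proof}

\noindent\textbf{Future work.} Merging adjacent blocks relies on the positions
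being linearly ordered. We do not know whether the argument has a counterpart
for presentations over infinite trees.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
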